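\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pm}{\mathrm{P}}
\newcommand{\Pb}{\bar{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\title{Optimal binding-energy inequalities for\\ meson molecules with hidden charm and bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive exact constraints on the bound states of a heavy meson $\Pm^{(*)}$ and antimeson $\Pb^{(*)}$. They hold for every regularized interaction that respects heavy quark spin symmetry, with tensor forces, channel couplings and the $\Pm^*$--$\Pm$ splitting $\Delta$ kept to all orders. We find in closed form the region allowed for the $0^{++}$, $1^{+-}$ and $1^{++}$ binding energies, and show that every interior point occurs. In particular, the $0^{++}$ binding energy exceeds the $1^{+-}$ one by at most $\frac12(\sqrt{5-2\sqrt3}-1)\Delta$. This is 5.4~MeV for bottom, and the constant is optimal. We also prove an inequality for the scattering lengths, and show that a state of any spin $J$ below the $\Pm\Pb$ threshold has a partner of spin $J\pm1$ bound at least as strongly. For local potentials the binding cannot increase with $J$ from $J=2$ onward. This extends the list of bound states found by Ohkoda et al.\ for $J\le2$ to all $J$.
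\end{abstract}

\section{Introduction}

The charged states $Z_b(10610)$ and $Z_b(10650)$ found by Belle~\cite{Belle} have $I^G(J^{PC})=1^+(1^{+-})$ and lie within a few MeV of the $B\bar B^*$ and $B^*\bar B^*$ thresholds. They are natural candidates for meson molecules~\cite{Bondar}. Heavy quark spin symmetry then suggests partners $W_{bJ}$ with $J^{PC}=J^{++}$~\cite{Voloshin,Mehen}; see Ref.~\cite{Review} for a recent review.

Ohkoda, Yamaguchi, Yasui, Sudoh and Hosaka~\cite{Ohkoda} solved the coupled-channel problem numerically for $J\le2$ with $\pi$, $\rho$ and $\omega$ exchange. They obtained the two $Z_b$ states and several other bottom states, and no exotic charm state. Their $0^{++}$ state is bound by 6.5~MeV with one potential and absent with the other. We would therefore like to know which features of such a spectrum do not depend on the potential.

Analytic answers are known in limiting cases. If the splitting $\Delta$ vanishes, the states form degenerate multiplets, even with tensor forces~\cite{Hidalgo,Baru16,Baru17}. First-order perturbation theory in $\Delta$ splits these multiplets~\cite{Alasiri}. Near threshold, however, $\Delta$ is much larger than the binding energies. In that regime the leading-order contact theory~\cite{Voloshin,Mehen,Nieves} gives
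\begin{equation}
\gamma(0^{++})=\tfrac12\left[\gamma(1^{+-})+\gamma(1^{++})\right]
\label{contact}
\end{equation}
for the binding momenta (Eq.~(2.10) of Ref.~\cite{Baru17}). The pion tensor force at physical $\Delta$ can move the partners significantly. The most complete treatments of it are numerical, and use particular potentials and regulators~\cite{Baru17,Baru19,Zhang}.

Here we keep $\Delta$ exactly and leave the interaction arbitrary. Our main result is an inequality that takes the place of Eq.~(\ref{contact}), together with a proof that spin symmetry implies no further restriction on these three binding energies. We know of no earlier result of this kind at finite $\Delta$. The tools are variational. Decomposing one Hamiltonian into others is familiar from hadron mass inequalities~\cite{Nussinov}, and making trial states by rotating spins is familiar from magnetism~\cite{LSM}.

Section~2 sets up the Hamiltonian and the trial states. Section~3 contains the results, their proofs and their consequences for bottom and charm. We summarize in Sec.~4.

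\section{Method}

As in Ref.~\cite{Ohkoda}, we keep the $\Pm^{(*)}\Pb^{(*)}$ channels at fixed isospin. Let $\bs s_1,\bs s_2$ be the heavy spins and $\bs l_1,\bs l_2$ the light spins. The mesons have masses $m$ and $m_*=m+\Delta$, and energies $\omega(p)$ and $\omega_*(p)=\omega(p)+\delta(p)$. The operator $\frac34+\bs s_i\cdot\bs l_i$ projects on the vector meson, so
\begin{equation}
H=T+V,\qquad
T=\sum_{i=1,2}\left[\omega(p)+\left(\tfrac34+\bs s_i\cdot\bs l_i\right)\delta(p)\right].
\end{equation}
The interaction $V$ is Hermitian, bounded and short ranged. It is invariant under rotations, $P$ and $C$, and it does not act on $\bs s_1$ or $\bs s_2$. We call such a $V$ \emph{admissible}. It may be nonlocal and arbitrarily strong. Regularized static meson exchanges and spin-symmetric contact terms of any order are examples.

We use either relativistic energies, or nonrelativistic ones with a common kinetic mass. In both cases $|\delta(p)|\le\Delta$. Hence
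\begin{equation}
H=H_\ell+\bs s_1\cdot\bs h_1+\bs s_2\cdot\bs h_2,
\qquad \|h_i^k\|\le\Delta/2\quad(k=x,y,z),
\label{form}
\end{equation}
where $H_\ell=2\omega+\frac32\delta+V$ and $\bs h_i=\delta(p)\bs l_i$. These operators act only on the orbital motion and the light spins, which we call the light space. Nonrelativistic energies with separate masses also give Eq.~(\ref{form}), provided that momenta are cut off below $2\sqrt{mm_*}$ (10.6~GeV for bottom).

Next we classify the states. Let $S$ be the total heavy spin, $j$ the total light spin, $L$ the orbital angular momentum, and $\bs K=\bs L+\bs j$. Then $P=(-1)^L$ and $C=(-1)^{L+j+S}$, where $C$ refers to the neutral member of the isospin multiplet. The $0^{+-}$ sector is empty. The lowest threshold $M_{\rm th}$ of any other sector is $2m$ if $P=C=(-1)^J$, and $m+m_*$ otherwise. We define
\begin{equation}
\eps(J^{PC})=M_{\rm th}-\inf\operatorname{spec}H\big|_{J^{PC}}\ \ge0 .
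\end{equation}
This is the largest binding energy in the sector, or zero if nothing is bound. Table~\ref{class} shows the three sectors that have an $S$ wave at their lowest threshold.

\begin{table}[ht]
\centering
\caption{Light components ${}^{2j+1}L_K$ of the three sectors.}
\label{class}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$J^{PC}$ & binding & threshold & $S=0$ & $S=1$ & bottom, $I=1$\\
\hline
$0^{++}$ & $\eps_0$ & $\Pm\Pb$ & ${}^1S_0$ & ${}^3S_1,{}^3D_1$ & $W_{b0}$\\
$1^{+-}$ & $\eps_-$ & $\Pm\Pb^*$ & ${}^3S_1,{}^3D_1$ & ${}^1S_0,{}^1D_2$ & $Z_b(10610)$\\
$1^{++}$ & $\eps_+$ & $\Pm\Pb^*$ & none & ${}^3S_1,{}^3D_1,{}^3D_2$ & $W_{b1}$\\
\hline
\end{tabular}
\end{table}

We now construct the trial states. Let $\chi_s$ be the heavy-spin singlet and $\chi_k=2s_1^k\chi_s$ the Cartesian triplet. For $\bs S=\bs s_1+\bs s_2$ and $\bs D=\bs s_1-\bs s_2$, the Pauli algebra gives
\begin{equation}
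S^i\chi_s=0,\quad S^i\chi_k=i\epsilon_{ikl}\chi_l,\quad
D^i\chi_s=\chi_i,\quad D^i\chi_k=\delta_{ik}\chi_s .
\label{pauli}
\end{equation}
The spin term in Eq.~(\ref{form}) equals $\frac12(\bs S\cdot\bs h_++\bs D\cdot\bs h_-)$, with $\bs h_\pm=\bs h_1\pm\bs h_2$.

Every $0^{++}$ state can be written as
\begin{equation}
\Psi=u\,\chi_s+\frac1{\sqrt3}\sum_k w_k\,\chi_k ,
\end{equation}
where $u$ is a scalar and $(w_x,w_y,w_z)$ is a vector in the light space. For $0\le t\le1$ we recouple the same light wave functions into
\begin{equation}
\Phi_t=u\,\chi_z+t\,w_z\,\chi_s ,\qquad
\Xi=\frac1{\sqrt2}\left(w_x\chi_y-w_y\chi_x\right).
\end{equation}
Both are $z$ components of axial vectors. Changing $S$ by one unit reverses $C$, so $\Phi_t$ has $1^{+-}$ and $\Xi$ has $1^{++}$. With $\alpha=\|u\|$ and $\beta=\|w_z\|$, the squared norms of $\Psi$, $\Phi_t$ and $\Xi$ are $\alpha^2+\beta^2$, $\alpha^2+t^2\beta^2$ and $\beta^2$. For every scalar operator $O$ on the light space,
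\begin{equation}
\me{\Psi}{O}{\Psi}=\me{\Phi_t}{O}{\Phi_t}+(1-t^2)\me{\Xi}{O}{\Xi},
\label{split}
\end{equation}
because both sides equal $\me uOu+\me{w_z}O{w_z}$. This identity eliminates the unknown interaction.

By rotational invariance the spin term involves only two real numbers, $X$ and $Y$:
\begin{equation}
\operatorname{Re}\me{u}{h_-^i}{w_k}=-X\delta_{ik},\qquad
\me{w_l}{h_+^i}{w_k}=iY\epsilon_{ikl}.
\end{equation}
Since $\|h_\pm^i\|\le\Delta$, we have $|X|\le\Delta\alpha\beta$ and $|Y|\le\Delta\beta^2$.

Write $Q[\psi]=\me{\psi}{H-M_{\rm th}}{\psi}$, using the threshold of the sector of $\psi$. Let $e_u$ and $e_w$ be the diagonal matrix elements of $H_\ell-2m-\frac32\Delta$ in $u$ and $w_z$. Equation~(\ref{pauli}) gives
\begin{align}
Q[\Psi]&=e_u+e_w+\tfrac32\Delta(\alpha^2+\beta^2)-\sqrt3X-Y,\nonumber\\
Q[\Phi_t]&=e_u+t^2e_w+\tfrac12\Delta(\alpha^2+t^2\beta^2)-tX,\label{forms}\\
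Q[\Xi]&=e_w+\tfrac12\Delta\beta^2-\tfrac12Y.\nonumber
\end{align}
Subtracting, and using the bounds on $X$ and $Y$, we obtain
\begin{align}
Q[\Psi]-Q[\Phi_t]-(1-t^2)Q[\Xi]
&=\Delta(\alpha^2+\beta^2)-(\sqrt3-t)X-\tfrac12(1+t^2)Y\nonumber\\
&\ge\Delta\left[\alpha^2-(\sqrt3-t)\alpha\beta+\tfrac12(1-t^2)\beta^2\right].
\label{basic}
\end{align}
At $t=1/\sqrt3$ the right side is $\Delta(\alpha-\beta/\sqrt3)^2$, which is nonnegative.

\section{Analytic results}

We begin with the sectors of Table~\ref{class}. Define
\begin{equation}
\kappa=\frac{\sqrt{5-2\sqrt3}-1}{2}\simeq0.1197,\qquad
c_*=\frac{\kappa}{\sqrt3-1}\simeq0.1635,
\end{equation}
so that $4\kappa(\kappa+1)=(\sqrt3-1)^2$. For $c>0$ let
\begin{equation}
\lambda(c)=\frac12\left[\sqrt{\Big(1+\frac1{4c}-c\Big)^2+3}-\Big(1+\frac1{4c}+c\Big)\right].
\end{equation}
It is the root of
\begin{equation}
(\lambda+c)\Big(\lambda+1+\frac1{4c}\Big)=\frac34
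\label{root}
\end{equation}
for which both factors are positive.

\paragraph{Result 1.} \emph{For every admissible interaction,}
\begin{equation}
\boxed{\ \eps_0\le\eps_-+\lambda(c)\,\Delta,\qquad
c=\max\Big\{c_*,\ \frac12+\frac{\eps_--\eps_+}{\Delta}\Big\}.\ }
\label{main}
\end{equation}
\emph{The following simpler bounds also hold:}
\begin{align}
\eps_0&\le\eps_-+\kappa\Delta,\label{pair}\\
\eps_0&\le\max\{\eps_-,\eps_+\},\label{max}\\
\eps_0&\le\tfrac12(\eps_-+\eps_+)\qquad\text{if }\ \eps_--\eps_+\le\Delta/2.\label{mean}
\end{align}
\emph{Inequality (\ref{pair}) holds for the $n$-th levels of the two sectors, for every $n$.}

\medskip\noindent\emph{Proof.}
Put $c_0=\frac12+(\eps_--\eps_+)/\Delta$ and $\lambda=\lambda(c)$. Inserting $Q[\Phi_t]\ge-\eps_-(\alpha^2+t^2\beta^2)$ and $Q[\Xi]\ge-\eps_+\beta^2$ in Eq.~(\ref{basic}) gives
\begin{multline}
Q[\Psi]+(\eps_-+\lambda\Delta)\|\Psi\|^2\\
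\ge\Delta\left[(1+\lambda)\alpha^2-(\sqrt3-t)\alpha\beta+\big(\lambda+(1-t^2)c_0\big)\beta^2\right].
\label{quad}
\end{multline}
It suffices to find $t\in[0,1]$ for which the bracket is nonnegative. We take
\[
t=\sqrt3/A,\qquad A=1+4c(1+\lambda)>0 .
\]
Equation~(\ref{root}) says $\lambda+c=3c/A$, or equivalently
\[
G(A,c)\equiv\frac{A-1}{4c}-1+c-\frac{3c}{A}=0 .
\]
The function $G$ increases with $A$. Its value $G(\sqrt3,c)=(\sqrt3-1)(\frac1{4c}-c)-1$ decreases with $c$ and vanishes at $c_*$. Thus $c\ge c_*$ implies $A\ge\sqrt3$, and so $t\le1$ and $1+\lambda>0$.

At $c=c_*$ we have $t=1$ and $\lambda=\kappa$, and $c_0$ drops out of Eq.~(\ref{quad}). Otherwise $c=c_0$. We may therefore replace $c_0$ by $c$ in both cases. The determinant of the quadratic form in the bracket is then
\[
(1+\lambda)(\lambda+c)-\frac34+\frac{\sqrt3}2t-\frac A4t^2
=(1+\lambda)\Big(\lambda+c-\frac{3c}A\Big)=0 .
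\]
Its first diagonal entry is positive, so the form is nonnegative. This proves Eq.~(\ref{main}).

At $t=1$ the map $\Psi\mapsto\Phi_1$ is a linear isometry. The last bracket of Eq.~(\ref{basic}) then has lowest eigenvalue $-\kappa$, so $Q[\Phi_1]\le Q[\Psi]+\kappa\Delta\|\Psi\|^2$. The min--max principle gives Eq.~(\ref{pair}) for every level. Taking $t=1/\sqrt3$ instead gives Eq.~(\ref{max}).

Under the condition in Eq.~(\ref{mean}) we have $c\le1$. For $\lambda'=(1-2c)/4$ both factors in Eq.~(\ref{root}) are positive, and
\[
(\lambda'+c)\Big(\lambda'+1+\frac1{4c}\Big)-\frac34=\frac{(1-c)(1-2c)^2}{16c}\ge0 .
\]
Hence $\lambda\le\lambda'\le(1-2c_0)/4=(\eps_+-\eps_-)/(2\Delta)$, which gives Eq.~(\ref{mean}). $\square$

\medskip
The converse shows that Eq.~(\ref{main}) describes the whole allowed region, up to its boundary.

\paragraph{Result 2.} \emph{Choose any $\eps_-,\eps_+\ge0$. Choose $\eps_0$ either zero, or positive and obeying Eq.~(\ref{main}) strictly. Then some admissible interaction has exactly these three binding energies. The constant $\kappa$ in Eq.~(\ref{pair}) cannot be lowered, even for local central potentials.}

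\medskip\noindent\emph{Proof.}
Compute $c$ from the chosen $\eps_\pm$. Let $V_R$ vanish for $r>R$. For $r<R$ let it equal
\[
v_0=\Delta\Big(\frac1{4c}-\frac12\Big)-\eps_-\quad(j=0),\qquad
v_1=\Delta\Big(c-\frac12\Big)-\eps_-\quad(j=1).
\]
Let $T_0$ be the mass matrix, which is $T$ at $p=0$. Then $T\ge T_0$, and $T_0\ge M_{\rm th}$ in each sector. Inside the well, in the basis $j=0,1$, the matrix $T_0+V_R-M_{\rm th}$ is
\begin{equation}
-\eps_-+\Delta\begin{pmatrix}\frac1{4c}&-\frac12\\[2pt]-\frac12&c\end{pmatrix}
\qquad\text{or}\qquad
-\eps_-+\Delta\begin{pmatrix}1+\frac1{4c}&-\frac{\sqrt3}2\\[2pt]-\frac{\sqrt3}2&c\end{pmatrix}.
\label{two}
\end{equation}
The first form applies to each partial wave of $1^{+-}$, and the second to the $S$ wave of $0^{++}$.

The first matrix has lowest eigenvalue $-\eps_-$. The $1^{++}$ sector contains only $j=1$, and $v_1\ge-\eps_+$. So, for every $R$, the two axial binding energies do not exceed their chosen values.

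By Eq.~(\ref{root}), the second matrix has lowest eigenvalue $-\eps_--\lambda\Delta$. Multiply its eigenvector by $R^{-3/2}f(r/R)$, with $f$ smooth, normalized and supported in the unit ball. In this state $T-T_0$ has expectation value $O(R^{-2})$. The $0^{++}$ binding energy is therefore at least $\eps_-+\lambda\Delta-O(R^{-2})$. The case $c=c_*$ proves the statement about $\kappa$.

Now fix $R$ large and replace $V_R$ by $gV_R$, with $0\le g\le1$. The axial bounds persist, since $T+gV_R=(1-g)T+g(T+V_R)$. The $0^{++}$ binding energy is continuous in $g$ and vanishes at $g=0$. Some $g$ thus gives the chosen $\eps_0$.

Finally add $-g_-\Pi({}^1D_2)-g_+\Pi({}^3D_2)$. Here $\Pi$ projects on the indicated light multiplet, with a fixed radial function of compact support. By Table~\ref{class}, the first term affects only $1^{+-}$ among the three sectors, and the second only $1^{++}$. Each raises its binding energy continuously and without limit. Suitable $g_\pm\ge0$ therefore give the chosen $\eps_\pm$. $\square$

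\medskip
Matrices like those in Eq.~(\ref{two}) arise in first-order degenerate perturbation theory in $\Delta$; see Sec.~11.3 of Ref.~\cite{Alasiri}. Result~1 shows that no tensor force, nonlocality or higher-order effect can bind the scalar more strongly than they do.

The $Z_b(10610)$ may well be a virtual state or a resonance rather than a bound state~\cite{Baru17,Baru19}. The next result covers that situation. Let $a_0$, $a_-$ and $a_+$ be the $S$-wave scattering lengths at the thresholds of Table~\ref{class}, with the sign chosen so that weak attraction gives $a<0$. The reduced masses are $\mu_0=m/2$ and $\mu_1=mm_*/(m+m_*)$.

\paragraph{Result 3.} \emph{If $\eps_-=\eps_+=0$ and $a_\pm$ are finite, then $\eps_0=0$ and}
\begin{equation}
\frac{a_0}{\mu_0}\ge\frac{a_-+a_+}{2\mu_1}.
\label{length}
\end{equation}

\noindent\emph{Proof.}
The first statement follows from Eq.~(\ref{max}). For the second we use the minimum principle for scattering lengths~\cite{Spruch}. Let $\xi$ be the constant wave function of a threshold channel, with unit spin norm. Short range means here that $V\xi$ is square integrable and $\me\xi V\xi$ is finite. For $\eta>0$, completing the square gives
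\begin{align}
\tau(\eta)&\equiv\me\xi V\xi-\me{V\xi}{(H-M_{\rm th}+\eta)^{-1}}{V\xi}\nonumber\\
&=\min_\phi\Big\{\me{\xi+\phi}{V}{\xi+\phi}+\me{\phi}{T-M_{\rm th}+\eta}{\phi}\Big\}.
\label{tau}
\end{align}
This is the zero-momentum scattering $T$ matrix, so $\tau\to2\pi a/\mu$ as $\eta\to0$.

Set $t=1/\sqrt3$. First apply Eq.~(\ref{basic}) to the spin matrix $T_0$, with $\Psi=\xi_0$ the $\Pm\Pb$ state. Here $Q[\Psi]=0$, while $Q[\Phi_t]$ and $Q[\Xi]$ are nonnegative. Hence both vanish, and $\alpha=\beta/\sqrt3=\frac12$. The images of $\xi_0$ are therefore threshold states, $\Phi_t=\xi_-/\sqrt2$ and $\Xi=\sqrt3\,\xi_+/2$.

In the $0^{++}$ functional (\ref{tau}), apply Eq.~(\ref{split}) to the terms with $V$ and $\eta$, and Eq.~(\ref{basic}) to the term with $T$. The functional is bounded below by the $1^{+-}$ functional plus $\frac23$ of the $1^{++}$ functional, evaluated on the images of $\xi_0$ and $\phi$. Thus $\tau_0\ge\frac12\tau_-+\frac23\cdot\frac34\tau_+$. Letting $\eta\to0$ gives Eq.~(\ref{length}). $\square$

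\medskip
Equation~(\ref{length}) becomes an equality in the first Born approximation. We turn now to higher spins.

\paragraph{Result 4.} \emph{For every admissible interaction and every $J$, with $P=C=(-1)^J$,}
\begin{equation}
\eps(J^{PC})\le\max\big\{\eps(J'^{\,PC'}):\ J'=J\pm1\ge0,\ C'=\pm\big\}.
\end{equation}

\noindent\emph{Proof.}
Take a normalized $J^{PC}$ state $\Psi$ with $J_z=0$, and apply the unitary operator $\sigma=2s_1^z$. This is a component of an axial vector, and the Clebsch--Gordan coefficient $\langle J0;10|J0\rangle$ vanishes. So $\sigma\Psi$ has parity $P$ and contains only the spins $J\pm1$. These sectors have no $\Pm\Pb$ channel, and their threshold is $2m+\Delta$. By Eq.~(\ref{form}),
\[
\sigma H\sigma-H=-2\left(s_1^xh_1^x+s_1^yh_1^y\right)\le\Delta .
\]
Hence $Q[\sigma\Psi]\le Q[\Psi]$, and the claim follows by taking the infimum over $\Psi$. $\square$

\medskip
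For example, a $1^{--}$ molecule below the $\Pm\Pb$ threshold requires a $0^-$ or $2^-$ molecule bound at least as strongly.

For a central potential the levels rise with $L$. With tensor forces a given $J$ mixes $L=J-2,\dots,J+2$, so an ordering in $J$ needs a separate argument. The following one uses locality instead of spin symmetry.

\paragraph{Result 5.} \emph{Let $H=T_0+p^2/(2\mu)+V(\bs r)$, where the reduced mass $\mu$ may depend on the meson channel. Let $V(\bs r)$ be a bounded local matrix potential that vanishes at infinity and is invariant under rotations, $P$ and $C$. Then}
\begin{equation}
\eps\big((J+1)^{-P,-C}\big)\le\eps(J^{PC})\qquad\text{\emph{for all }}J\ge2,
\end{equation}
\emph{and the same holds for the $n$-th levels.}

\medskip\noindent\emph{Proof.}
Let $\bs\Sigma$ be the sum of the four spins, so that $\Sigma\le2$. We use the helicity basis~\cite{JW},
\[
\Psi(r\,\mathcal R\hat z)=\sqrt{\frac{2J+1}{4\pi}}\ \frac{U(\mathcal R)}r\sum_\Lambda D^{J*}_{M\Lambda}(\mathcal R)\,f_\Lambda(r),
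\qquad\Sigma_zf_\Lambda=\Lambda f_\Lambda ,
\]
where $U(\mathcal R)$ represents the rotation $\mathcal R$ on the spins. For $J\ge2$ every $\Lambda$ is allowed, so $f=\sum_\Lambda f_\Lambda$ takes values in the full 16-dimensional spin space.

We have $D^J_{M\Lambda}(\mathcal R\mathcal R_y(\pi))=(-1)^{J-\Lambda}D^J_{M,-\Lambda}(\mathcal R)$. Parity therefore acts on $f$ as $(-1)^J$ times a matrix independent of $J$. The operator $CP=(-1)^{S+j}$ is also independent of $J$. The two sectors in question are thus described by the same space of functions $f$, and have the same threshold.

The radial Hamiltonian is
\[
H_J=T_0+V(r\hat z)+\frac1{2\mu}\Big(-\frac{d^2}{dr^2}+\frac{L_J^2}{r^2}\Big).
\]
From $\bs L=\bs J-\bs\Sigma$ we get $L_J^2=J(J+1)+\bs\Sigma^2-2\Sigma_z^2-N_J$. The real symmetric matrix $N_J$ has entries
\[
\me{\Lambda+1}{N_J}{\Lambda}=\sqrt{J(J+1)-q}\ \me{\Lambda+1}{\Sigma_+}{\Lambda},
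\qquad q=\Lambda(\Lambda+1)\in\{0,2\}.
\]
For $J\ge2$,
\[
0\le\sqrt{(J+1)(J+2)-q}-\sqrt{J(J+1)-q}\le\frac{2(J+1)}{\sqrt{10}+2}.
\]
The matrix $\Sigma_++\Sigma_-$ has nonnegative entries and norm 4. An entrywise comparison then gives $\|N_{J+1}-N_J\|\le8(J+1)/(\sqrt{10}+2)$. Hence
\[
L_{J+1}^2-L_J^2\ge2(J+1)\Big(1-\frac4{\sqrt{10}+2}\Big)>0 .
\]
Since $\mu$ commutes with $\bs\Sigma$, we conclude that $H_{J+1}\ge H_J$. The min--max principle completes the proof. $\square$

\medskip
We apply these results first to the isovector bottom states. Table~\ref{num} evaluates Eq.~(\ref{main}). Both spectra of Ref.~\cite{Ohkoda} satisfy it. The third row needs no information about the unobserved $W_{b1}$. If the $1^{+-}$ sector has no bound state, then no $0^{++}$ molecule lies more than 5.4~MeV below the $B\bar B$ threshold. In the other direction, Result~2 shows that a bound $Z_b(10610)$ does not by itself require a bound $W_{b0}$ or $W_{b1}$.

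\begin{table}[ht]
\centering
\caption{The bound (\ref{main}) for $\Delta=45$~MeV. Energies are in MeV.}
\label{num}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
input & $\eps_-$ & $\eps_+$ & bound on $\eps_0$ & $\eps_0$ in Ref.~\cite{Ohkoda}\\
\hline
$\pi$ potential~\cite{Ohkoda} & 7.7 & 16.7 & 11.7 & 6.5\\
$\pi\rho\,\omega$ potential~\cite{Ohkoda} & 8.5 & 1.9 & 5.1 & unbound\\
$Z_b$ unbound & 0 & any & 5.4 & \\
$Z_b$ and $W_{b1}$ unbound & 0 & 0 & 0 & \\
\hline
\end{tabular}
\end{table}

The potentials of Ref.~\cite{Ohkoda} are local, and that work reports no bound state in any of the four isovector sectors with $J=2$. Given this numerical finding, Result~5 excludes isovector bound states for all $J\ge3$ in that model. For $I=0$, the reported absence of a $2^{+-}$ bound state excludes all the higher exotic quantum numbers $3^{-+},4^{+-},\dots$. The reported absence of exotic charm bound states extends to all $J$ in the same way.

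For charm, $\Delta\simeq141$~MeV and $\kappa\Delta\simeq17$~MeV. Lattice calculations disagree on whether an isoscalar $D\bar D$ bound state exists~\cite{Prelovsek,Wilson}. In a purely molecular description with isospin-averaged masses, the $X(3872)$ has $\eps_+\simeq4$~MeV. By Eq.~(\ref{mean}), a $D\bar D$ molecule bound by more than about 2~MeV then requires a bound $C$-odd partner of the $X(3872)$.

These statements have three limitations. First, they concern bound states and threshold scattering, and do not locate resonances such as the $Z_b(10650)$. Second, decays to a quarkonium and a light meson are omitted, as in the Hamiltonian of Ref.~\cite{Ohkoda}, and so are energy-dependent recoil terms. Third, the real interaction breaks spin symmetry slightly. If the breaking term has norm $b$, the spin-symmetric part obeys the lower bounds used in Eq.~(\ref{quad}) with $\eps_\pm+b$ in place of $\eps_\pm$. Equations~(\ref{main})--(\ref{mean}) then hold with $2b$ added on the right.

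\section{Summary}

We have studied $\Pm^{(*)}\Pb^{(*)}$ molecules at finite hyperfine splitting without choosing a potential. Up to its boundary, the allowed region for the $0^{++}$, $1^{+-}$ and $1^{++}$ binding energies is exactly that of Eq.~(\ref{main}). Near threshold, the scalar binding energy is at most the mean of the two axial ones. It never exceeds the $1^{+-}$ binding energy by more than $0.12\,\Delta$. When the axial states are unbound, Eq.~(\ref{length}) constrains the scattering lengths instead.

For arbitrary $J$, a state below the $\Pm\Pb$ threshold has a partner of spin $J\pm1$ that is bound at least as strongly. For local potentials, the absence of bound states at $J=2$ implies their absence at every higher $J$.

The $W_{bJ}$ can be sought in radiative decays of the $\Upsilon(5S)$ at Belle~II. A scalar state well outside the allowed region could not be accommodated by refitting the couplings or cutoffs of an admissible interaction. It would require spin-symmetry breaking in the force, or degrees of freedom beyond the two heavy mesons.

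\begin{thebibliography}{99}
\bibitem{Belle} A.~Bondar et al.\ (Belle), Phys.\ Rev.\ Lett.\ 108, 122001 (2012).
\bibitem{Bondar} A.~E.~Bondar, A.~Garmash, A.~I.~Milstein, R.~Mizuk and M.~B.~Voloshin, Phys.\ Rev.\ D 84, 054010 (2011).
\bibitem{Voloshin} M.~B.~Voloshin, Phys.\ Rev.\ D 84, 031502 (2011).
\bibitem{Mehen} T.~Mehen and J.~W.~Powell, Phys.\ Rev.\ D 84, 114013 (2011).
\bibitem{Review} X.~Dai, S.~Jia, A.~Nefediev, J.~Nieves, C.~Shen and L.~Zhang, arXiv:2603.09315.
\bibitem{Ohkoda} S.~Ohkoda, Y.~Yamaguchi, S.~Yasui, K.~Sudoh and A.~Hosaka, \emph{Exotic mesons with hidden charm and bottom near thresholds}, proceedings of Charm 2012; see also arXiv:1111.2921.
\bibitem{Hidalgo} C.~Hidalgo-Duque, J.~Nieves, A.~Ozpineci and V.~Zamiralov, Phys.\ Lett.\ B 727, 432 (2013).
\bibitem{Baru16} V.~Baru et al., arXiv:1605.09649.
\bibitem{Baru17} V.~Baru, E.~Epelbaum, A.~A.~Filin, C.~Hanhart and A.~V.~Nefediev, arXiv:1704.07332.
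\bibitem{Alasiri} F.~Alasiri, E.~Braaten and R.~Bruschini, arXiv:2606.12309.
\bibitem{Nieves} J.~Nieves and M.~Pav\'on Valderrama, arXiv:1204.2790.
\bibitem{Baru19} V.~Baru, E.~Epelbaum, A.~A.~Filin, C.~Hanhart, A.~V.~Nefediev and Q.~Wang, arXiv:1901.10319.
\bibitem{Zhang} Y.~Zhang, F.-K.~Guo, C.~Hanhart, A.~Nefediev and P.~P\"utz, arXiv:2610.19066.
\bibitem{Nussinov} S.~Nussinov and M.~A.~Lampert, \emph{QCD inequalities}, arXiv:hep-ph/9911532.
\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, Ann.\ Phys.\ 16, 407 (1961).
\bibitem{Spruch} L.~Spruch and L.~Rosenberg, Phys.\ Rev.\ 116, 1034 (1959).
\bibitem{JW} M.~Jacob and G.~C.~Wick, Ann.\ Phys.\ 7, 404 (1959).
\bibitem{Prelovsek} S.~Prelovsek et al., arXiv:2011.02542.
\bibitem{Wilson} D.~J.~Wilson, J.~J.~Dudek, R.~G.~Edwards and C.~E.~Thomas, arXiv:2602.09862.
\end{thebibliography}

\end{document}
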